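\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\bH}{\mathbf H}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tPi}{\widetilde\Pi}

\begin{document}

\title[Sharp asymptotics in adiabatic limits]{Sharp asymptotics of small eigenvalues in adiabatic limits of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Riemannian foliation on a closed manifold with an arbitrary metric, we find the leading term of every eigenvalue of the Laplacian that is $O(h^2)$ in the adiabatic limit. The coefficients are the eigenvalues of Laplacians on the terms of the differentiable spectral sequence, and the eigenspaces converge in the $C^\infty$ topology. The exact exponent of convergence of the rescaled resolvent is given by the loss of derivatives in the leafwise de~Rham complex. It is positive exactly when the leafwise cohomology $E_1$ is Hausdorff, and then these eigenvalues have complete asymptotic expansions. Otherwise their convergence can be arbitrarily slow. This sharpens results of \'Alvarez L\'opez--Kordyukov and Jammes.
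\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Consider a closed Riemannian manifold $(M,g)$ carrying a smooth foliation $\cF$ of positive dimension. Put $H=T\cF^\perp$, split $g=g_H\oplus g_\cF$ accordingly, and set
\[
g_h=h^{-2}g_H\oplus g_\cF\;,\qquad 0<h\le1\;.
\]
We study the eigenvalues
\[
0\le\lambda_1^r(h)\le\lambda_2^r(h)\le\cdots
\]
of the Laplacian $\Delta_{g_h}$ on $r$-forms, repeated according to multiplicity, in the \emph{adiabatic limit} $h\downarrow0$.

Such limits were first used to study eta invariants of fibre bundles \cite{Wit,BC}. Mazzeo and Melrose \cite{MM} found that the small eigenvalues of a fibre bundle are governed by its Leray spectral sequence. Their precise asymptotics are well understood in that case; see also \cite{Dai} and, for holomorphic fibrations, \cite{BB}. Forman \cite{For} extended this analysis to Riemannian foliations with a bundle-like metric, assuming that the positive spectrum of the leafwise Laplacian stays away from zero. This assumption already fails for irrational linear flows on the torus.

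The assumption was removed by \'Alvarez L\'opez and Kordyukov \cite{AK}, with a weaker conclusion. Let $(E_k,d_k)$ be the differentiable spectral sequence of $\cF$, and let $\widehat E_1$ be the quotient of $E_1$ by the $C^\infty$ closure $\bar0_1$ of zero. Put $m_1^r=\dim\widehat E_1^r$, and $m_k^r=\dim E_k^r$ for $k\ge2$. Their main theorem says that, if $\cF$ is Riemannian,
\begin{equation}\label{e:AK}
\sharp\{\,i\mid\lambda_i^r(h)=O(h^{2k})\,\}=m_k^r\;,\qquad k\ge1\;.
\end{equation}
For bundle-like $g$, they also proved that the span of the corresponding rescaled eigenforms converges in $L^2$ when its dimension is finite. Jammes \cite[Section~2.1]{Jam} added the matching lower bound, so that
\begin{equation}\label{e:Jam}
C^{-1}h^{2k}\le\lambda_i^r(h)\le Ch^{2k}\;,\qquad m_{k+1}^r<i\le m_k^r\;.
\end{equation}
To our knowledge, these are the best results available for general Riemannian foliations. They leave open whether $h^{-2k}\lambda_i^r(h)$ has a limit, how fast a limit is approached, and what the eigenforms do when $g$ is not bundle-like. We address these three questions. \emph{From now on $\cF$ is Riemannian and $g$ is an arbitrary smooth metric.}

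Some notation is needed. Let $\Omega=\bigoplus\Omega^{u,v}$ be the space of smooth complex forms, bigraded by the degree $u$ along $H$ and the degree $v$ along $T\cF$. Let $\|\cdot\|$ be the $L^2$ norm of $g$, and $\|\cdot\|_s$ the norm of the Sobolev space $W^s$. Adjoints refer to $g$, and an overline denotes $L^2$ closure. We have $d=d_0+d_{1,0}+d_{2,-1}$, where $d_0$ has bidegree $(0,1)$ and the other subscripts are bidegrees. If $\Theta_h$ is multiplication by $h^u$ on $\Omega^{u,v}$, put
\begin{gather*}
d(h)=\Theta_hd\Theta_h^{-1}=d_0+hd_{1,0}+h^2d_{2,-1}\;,\qquad\delta(h)=d(h)^*\;,\qquad\delta_0=d_0^*\;,\\
D(h)=d(h)+\delta(h)=D_0+hD_\perp+h^2F\;.
\end{gather*}
Then $D(h)^2=\Theta_h\Delta_{g_h}\Theta_h^{-1}$, and $F$ has order zero.

Taking leading components of forms identifies $E_k$ with a quotient $z_k/b_{k-1}$ of subspaces of $\Omega$ (Section~\ref{ss:general}). Define
\[
\bH_k=\overline{z_k}\ominus\overline{b_{k-1}}\;,\qquad\cH_k=\bH_k\cap\Omega\;,\qquad k\ge1\;,
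\]
and let $\Pi_k$ be the orthogonal projection onto $\bH_k$. We shall see that $\Pi_k$ induces isomorphisms
\begin{equation}\label{e:Hodge}
\widehat E_1\cong\cH_1\;,\qquad E_k\cong\cH_k=\bH_k\quad(k\ge2)\;.
\end{equation}
Thus $d_k$ acts on $\cH_k$. It has a formal adjoint $\delta_k$, and $D_k=d_k+\delta_k$ is essentially self-adjoint in $\bH_k$ with compact resolvent. For bundle-like metrics this is the Hodge theory of \cite{AK,AKheat}. Let
\[
0\le\mu_{k,1}^r\le\mu_{k,2}^r\le\cdots
\]
be the eigenvalues of $\Delta_k=D_k^2$ in degree $r$, and set $\mu_{k,i}^r=\infty$ for $i>m_k^r$.

\begin{MainThm}\label{t:limit}
For every Riemannian foliation on a closed manifold, every metric $g$, and all $k\ge1$, $r$ and $i$,
\begin{equation}\label{e:limit}
\lim_{h\downarrow0}h^{-2k}\lambda_i^r(h)=\mu_{k,i}^r\;.
\end{equation}
Moreover, if $f$ is a continuous function on $\R$ with $x^nf(x)$ bounded for all $n\ge0$, then the Schwartz kernel of $f(h^{-k}D(h))$ converges in the $C^\infty$ topology on $M\times M$ to that of $f(D_k)\Pi_k$.
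\end{MainThm}

This contains \eqref{e:AK} and \eqref{e:Jam}, neither of which is used in the proof. For $\mu\ge0$, fix a compact interval centred at $\mu$ that contains no eigenvalue of $\Delta_k$ other than $\mu$. Let $\Pi_{k,\mu}(h)$ be the spectral projection of $h^{-2k}D(h)^2$ for this interval.

\begin{MainCor}\label{c:spaces}
If $m_{k+1}^r<i\le m_k^r$, then $0<\mu_{k,i}^r<\infty$ and
\begin{equation}\label{e:leading}
\lambda_i^r(h)=\mu_{k,i}^rh^{2k}+o(h^{2k})\;.
\end{equation}
The Schwartz kernel of each $\Pi_{k,\mu}(h)$ converges in the $C^\infty$ topology to that of the orthogonal projection onto $\ker(\Delta_k-\mu)$.
\end{MainCor}

The speed of convergence depends on a small divisor problem. Let $\sigma_r\in[0,\infty]$ be the infimum of the numbers $s\ge0$ for which there is $C>0$ such that each $\eta\in d_0\Omega^r$ can be written as
\[
\eta=d_0\omega\;,\qquad\omega\in\Omega^r\;,\qquad\|\omega\|\le C\|\eta\|_s\;.
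\]
Put $\sigma=\max_r\sigma_r$ and $\tau_r=\max\{\sigma_{r-1},\sigma_r\}$, with $\sigma_{-1}=0$. These numbers depend only on $\cF$, because a vector bundle isomorphism identifies $(\Omega,d_0)$ with $(E_0,d_0)$. Consider the resolvents
\[
R(h)=(h^{-1}D(h)-\ii)^{-1}\;,\qquad R(0)=(D_1-\ii)^{-1}\Pi_1\;,\qquad\ii=\sqrt{-1}\;.
\]

\begin{MainThm}\label{t:rate}
With the $L^2$ operator norm and the convention $1/\infty=0$,
\[
\liminf_{h\downarrow0}\frac{\log\|R(h)-R(0)\|}{\log h}=\frac1{1+\sigma}\;.
\]
If $m=\dim\widehat E_1^r$ is finite, then the first eigenvalue not counted by \eqref{e:AK} satisfies
\[
\limsup_{h\downarrow0}\frac{\log\lambda_{m+1}^r(h)}{\log h}=2-\frac2{1+\tau_r}\;.
\]
\end{MainThm}

Forman's assumption implies $\sigma=0$. For a linear flow on $T^2$ whose slope has irrationality exponent $\varkappa\ge2$, Fourier series give $\sigma=\varkappa-1$. The resulting exponent $1/\varkappa$ is the one that Jammes \cite{Jam} found for the Gromov--Hausdorff convergence of collapsing flows.

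In \cite{MM,For}, the rescaled harmonic forms are smooth in $h$ up to $h=0$. It was shown in \cite{AK} that this can fail for Liouville slopes, and that Forman's formal constructions remain valid when $E_1$ is Hausdorff. The next theorem gives the exact condition for smoothness of the resolvent.

\begin{MainThm}\label{t:smooth}
For any metric $g$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $E_1$ is Hausdorff.
\item[(ii)] $\sigma<\infty$.
\item[(iii)] $\|R(h)-R(0)\|=O(h^\theta)$ for some $\theta>0$.
\item[(iv)] For each $\eta\in\Omega$, the map $h\mapsto R(h)\eta$ is smooth from $[0,1]$ to $\Omega$.
\end{itemize}
If they hold, the Schwartz kernels of all the projections $\Pi_{k,\mu}(h)$ are smooth in $h$ up to $h=0$. Moreover, every $\lambda_i^r(h)$ with $i\le m_1^r$ then has a complete asymptotic expansion in integer powers of $h$.
\end{MainThm}

Without such a condition, the remainder in \eqref{e:leading} cannot be improved for any $k$.

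\begin{MainThm}\label{t:slow}
Let $k\ge1$, and let $\varepsilon(h)>0$ tend to zero as $h\downarrow0$. There are a Riemannian foliation on a closed manifold, a bundle-like metric and indices $r,i$ such that $0<\mu_{k,i}^r<\infty$ and
\[
\limsup_{h\downarrow0}\frac{|h^{-2k}\lambda_i^r(h)-\mu_{k,i}^r|}{\varepsilon(h)}=\infty\;.
\]
\end{MainThm}

The proofs rest on an operator $L$ of Laplace type that commutes with $d$ and preserves the filtration of $\Omega$. It need not be symmetric, but its conjugates $\Theta_hL\Theta_h^{-1}$ remain elliptic at $h=0$. This forces the Hodge projections of $d(h)$ to be bounded on all Sobolev spaces uniformly in $h$, and leads to a uniform elliptic estimate for $h^{-1}D(h)$ (Proposition~\ref{p:estimate}). The case $k=1$ of Theorem~\ref{t:limit} follows by compactness. The generalized kernel of $L$ reduces the cases $k\ge2$ to linear algebra. Theorem~\ref{t:rate} uses Nash's method \cite{Nash} for the decay of a heat semigroup. Theorem~\ref{t:smooth} comes from a Riccati equation for the resolvent, and Theorem~\ref{t:slow} from a Baire category argument.

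The operator $L$ is a differential counterpart of Sarkaria's filtered parametrix \cite{Sar}, and is related to the elliptic operator used by El Kacimi-Alaoui and Hector for basic forms \cite{EH}. On the way we recover the finiteness of $\dim E_2$ \cite{Sar,Alv} and Masa's theorem $H(\bar0_1)=0$ \cite{Masa}, and we extend the leafwise Hodge decomposition of \cite{AKheat} to arbitrary metrics. For bundle-like metrics, the $L^2$ case of Proposition~\ref{p:estimate} is essentially in \cite[Section~5.2]{AK}.

We close with two related lines of work. Habib and Richardson \cite{HR} study the convergence of the spectrum of the spin Dirac operator for Riemannian flows with basic mean curvature. The distribution of the eigenvalues of order one is the subject of \cite{Kor}; see also the survey \cite{KY}.

\section{Estimates of the rescaled operators}

Constants denoted by $C$ or $C_s$ may change from line to line, and never depend on $h$.

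\subsection{A Laplacian that preserves the filtration}

Fix a holonomy invariant metric $g_T$ on $H\cong TM/T\cF$. It need not equal $g_H$.

\begin{Lem}\label{l:L}
There is a first order differential operator $\beta$ of bidegree $(-1,0)$ with the following property. If $B(h)=\beta+h\delta_0$, then
\[
L(h)=h^{-1}\bigl(d(h)B(h)+B(h)d(h)\bigr)
\]
is a polynomial in $h$, and its principal symbol is the scalar $|\xi|^2_{g_T\oplus g_\cF}$ for every $h$.
\end{Lem}

\begin{proof}
Locally, $\cF$ is given by a submersion $\varphi$ onto a Riemannian manifold whose metric pulls back to $g_T$. For a section $X$ of $H$, define $\nabla_X$ on $H$ by pulling back the Levi-Civita connection. For a section $Y$ of $T\cF$, let $\nabla_XY$ be the $T\cF$-component of $[X,Y]$. These operators are globally defined and tensorial in $X$, and they induce a derivation $\nabla_X$ of $\Omega$ of bidegree $(0,0)$. Put
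\[
\beta=-\sum_a\iota_{X_a}\nabla_{X_a}\;,
\]
where $(X_a)$ is any local $g_T$-orthonormal frame of $H$.

We may take the $X_a$ projectable by $\varphi$. Locally, every form is a sum of products $\varphi^*\zeta\wedge\gamma$ with $\gamma\in\Omega^{0,\cdot}$, and
\[
d_0(\varphi^*\zeta\wedge\gamma)=(-1)^{\deg\zeta}\varphi^*\zeta\wedge d_0\gamma\;.
\]
If $X$ is projectable, then $\nabla_X$ and $\iota_X$ send pull-backs to pull-backs, and $\iota_X\gamma=0$. The local flow of $X$ sends leaves to leaves, and $\nabla_X\gamma$ is the derivative of its action on leafwise forms. So $\nabla_Xd_0\gamma=d_0\nabla_X\gamma$. It follows that $\nabla_X$ commutes with $d_0$ on all forms, and that $\iota_X$ anticommutes with it. Hence $d_0\beta+\beta d_0=0$, and $L(h)$ is a polynomial.

Write a covector as $\xi=\xi_H+\xi_\cF$. Let $X\in H$ and $Y\in T\cF$ be dual to $\xi_H$ and $\xi_\cF$ for $g_T$ and $g_\cF$. The symbols of $d(h)$ and $B(h)$ are $\ii(\xi_\cF+h\xi_H)\wedge$ and $-\ii\,\iota_{X+hY}$. Their anticommutator is $h(\xi_H(X)+\xi_\cF(Y))$, as required.
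\end{proof}

Clearly $L(h)$ commutes with $d(h)$ for $h>0$, and hence also for $h=0$. The operator $L=L(1)$ preserves each space $\Omega_u=\bigoplus_{a\ge u}\Omega^{a,\cdot}$, because its component $d_0\beta+\beta d_0$ of bidegree $(-1,1)$ vanishes.

By G\aa rding's inequality, there are $c_0,c_1>0$ such that
\begin{equation}\label{e:Garding}
\operatorname{Re}\langle L(h)\omega,\omega\rangle\ge c_1\|\omega\|_1^2-c_0\|\omega\|^2\;,\qquad0\le h\le1\;.
\end{equation}
For $c>c_0$, the operator $\Lambda(h)=L(h)+c$ and its formal adjoint are therefore isomorphisms $W^{s+2}\to W^s$ for all real $s$. Their inverses $G(h)$ and $G(h)^*$ are continuous in $h\in[0,1]$, and so are uniformly bounded. Since $L(h)^*-L(h)$ has order one, the operator
\[
T(h)=(L(h)^*-L(h))\,G(h)^*
\]
is uniformly bounded $W^s\to W^{s+1}$. By \eqref{e:Garding}, $\|G(h)^*\eta\|_1\le\frac12(c_1(c-c_0))^{-1/2}\|\eta\|$. We fix $c$ so large that $T(h)$ has norm at most $1/2$ on $L^2$ for all $h\in[0,1]$.

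\subsection{Hodge projections}

\begin{Lem}\label{l:projection}
Let $h\in[0,1]$, and let $P$ be the orthogonal projection onto a closed subspace of $L^2$ that is invariant under $G(h)$. Then $\|P\omega\|_s\le C_s\|\omega\|_s$ for all real $s$, with $C_s$ independent of $h$ and of the subspace.
\end{Lem}

\begin{proof}
We omit $h$. Invariance means $PGP=GP$, whose adjoint gives $PG^*(1-P)=0$. Since $G-G^*=GT$, we obtain
\[
PG=GP+P(G-G^*)(1-P)=GP+PGT(1-P)\;.
\]
The operator $U=(1-T(1-P))^{-1}$ has norm at most $2$ on $L^2$, and the last identity says
\[
P=GPU\Lambda\qquad\text{on }W^2\;.
\]
Suppose the lemma holds for $0\le s\le n$, where $n$ is an integer; this is trivial for $n=0$. Since $T$ gains one derivative, the identity $U=1+T(1-P)U$ bounds $U$ successively on $W^1,\dots,W^n$. Thus $P$ is bounded on $W^{n+2}$, and by interpolation on $W^s$ for $0\le s\le n+2$. All these bounds are uniform. Negative $s$ follow by duality.
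\end{proof}

Let $P(h)$ and $Q(h)$ be the orthogonal projections onto the mutually orthogonal spaces $\overline{d(h)\Omega}$ and $\overline{\delta(h)\Omega}$. The image of $1-Q(h)$ is the distributional kernel of $d(h)$ in $L^2$. As $G(h)$ commutes with $d(h)$, Lemma~\ref{l:projection} applies to $P(h)$ and to $1-Q(h)$. From now on we write
\[
P=P(0)\;,\quad Q=Q(0)\;,\quad\tPi=P+Q\;,\quad\Pi=1-\tPi\;,\quad\Lambda=\Lambda(0)\;.
\]

\begin{Cor}\label{c:leafwise}
The projections $P$, $Q$ and $\Pi$ are continuous on $\Omega$, and $\Pi\Omega=\Omega\cap\ker D_0$. The spaces $P\Omega$ and $Q\Omega$ are the $C^\infty$ closures of $d_0\Omega$ and $\delta_0\Omega$.
\end{Cor}

\begin{proof}
Only the density of $d_0\Omega$ in $P\Omega$ and of $\delta_0\Omega$ in $Q\Omega$ remains to be shown. The operator $\Lambda^*$ commutes with $\delta_0$, so it preserves $\Omega\cap\ker\delta_0=(1-P)\Omega$. Hence $\Lambda$ preserves $P\Omega$. Given $\omega\in P\Omega$ and $n\ge1$, we can thus write $\Lambda^n\omega=\lim d_0\phi_j$ in $L^2$ with $\phi_j\in\Omega$. Then $\omega=\lim d_0\Lambda^{-n}\phi_j$ in $W^{2n}$. For $Q$, exchange $d_0$ with $\delta_0$ and $\Lambda$ with $\Lambda^*$.
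\end{proof}

\subsection{The uniform elliptic estimate}

Put $A(h)=h^{-1}D(h)$.

\begin{Prop}\label{p:estimate}
For $s\in\R$, $0<h\le1$ and $\omega\in\Omega$,
\[
C_s^{-1}\bigl(\|A(h)\omega\|_s+\|\omega\|_s\bigr)\le\|\omega\|_{s+1}+h^{-1}\|D_0\omega\|_s\le C_s\bigl(\|A(h)\omega\|_s+\|\omega\|_s\bigr)\;.
\]
\end{Prop}

\begin{proof}
Since $A(h)=h^{-1}D_0+D_\perp+hF$, it suffices to bound $\|\omega\|_{s+1}$ by the right-hand side. Write $\partial=h^{-1}d(h)$, $G=G(h)$ and $B=B(h)$. The identity $G\Lambda(h)=1$ and its adjoint read
\[
1=cG+\partial GB+GB\partial\;,\qquad1=cG^*+B^*G^*\partial^*+\partial^*B^*G^*\;.
\]
We have $Q(h)\partial=0$ and $(1-Q(h))\partial^*=0$. Also $\partial\omega=P(h)A(h)\omega$ and $\partial^*\omega=Q(h)A(h)\omega$. Therefore
\begin{align*}
Q(h)\omega&=Q(h)\bigl(cG\omega+GB\,P(h)A(h)\omega\bigr)\;,\\
(1-Q(h))\omega&=(1-Q(h))\bigl(cG^*\omega+B^*G^*Q(h)A(h)\omega\bigr)\;.
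\end{align*}
The operators $G$, $G^*$, $GB$ and $B^*G^*$ are uniformly bounded $W^s\to W^{s+1}$, so Lemma~\ref{l:projection} gives the result.
\end{proof}

Let $R(h,z)=(A(h)-z)^{-1}$. Induction on $n\ge0$, and duality for $n<0$, give the following.

\begin{Cor}\label{c:resolvent}
Let $(h,z)$ range over a set on which $|z|$ and the $L^2$ operator norm of $R(h,z)$ are bounded. Then $R(h,z)$ is uniformly bounded $W^n\to W^{n+1}$ for each integer $n$. This applies to any fixed $z\notin\R$ and $0<h\le1$.
\end{Cor}

\section{Differentiable spectral sequence}

\subsection{General properties}\label{ss:general}

The spectral sequence $(E_k,d_k)$ is that of the filtration $(\Omega_u)$ of $(\Omega,d)$. With $\pi_u$ denoting the projection onto $\Omega^{u,\cdot}$, put
\[
z_k=\bigoplus_u\pi_u(\Omega_u\cap d^{-1}\Omega_{u+k})\;,\qquad b_k=\bigoplus_u\pi_u(\Omega_u\cap d\Omega_{u-k})\;.
\]
Then $b_0\subset b_1\subset\dots\subset z_2\subset z_1$, and the usual description of a spectral sequence (see \cite[Section~2.1]{AK}) becomes
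\begin{equation}\label{e:pages}
E_k=z_k/b_{k-1}\;,\qquad\ker d_k=z_{k+1}/b_{k-1}\;,\qquad\im d_k=b_k/b_{k-1}\;.
\end{equation}
Here $d_k[\pi_u\omega]=[\pi_{u+k}d\omega]$ for $\omega\in\Omega_u\cap d^{-1}\Omega_{u+k}$. In particular,
\[
z_1=\Omega\cap\ker d_0=(1-Q)\Omega\;,\qquad b_0=d_0\Omega\;,\qquad b_1=d_0\Omega+d_{1,0}z_1\;,
\]
and $d_1$ is induced by $d_{1,0}$.

By Corollary~\ref{c:leafwise}, we have $\Pi_1=\Pi$ and $\bar0_1=P\Omega/b_0$. Moreover $\cH_1=\Pi\Omega$ is dense in $\bH_1$, and $\Pi$ induces an isomorphism $\widehat E_1\cong\cH_1$. On $\cH_1$ we get $d_1=\Pi d_{1,0}$, $\delta_1=\Pi d_{1,0}^*$ and $D_1=\Pi D_\perp$.

\subsection{A finite dimensional model}

\begin{Lem}\label{l:model}
There is a finite dimensional subcomplex $V\subset\Omega$ such that, if $V$ has the induced filtration, the inclusion induces isomorphisms on $E_k$ for all $k\ge2$. Moreover, the canonical map $E_2\to H(\widehat E_1)$ is an isomorphism.
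\end{Lem}

\begin{proof}
The space $\Omega_u$ consists of the sections of a subbundle, on which $L$ is again elliptic and satisfies \eqref{e:Garding}. So $(L-z)^{-1}$ preserves $\overline{\Omega_u}$ for real $z<-c_0$. The spectrum of $L$ is discrete, so by analytic continuation this holds on the whole resolvent set.

Let $S$ be the Riesz projection of $L$ at $0$, and let $G'$ be the constant term in the Laurent expansion of $(L-z)^{-1}$ at $0$. Both are continuous on $\Omega$, commute with $d$, and preserve degree and filtration. The rank of $S$ is finite, and $G'L=1-S$. With $K=G'B(1)$ we get
\begin{equation}\label{e:homotopy}
1-S=dK+Kd\;,\qquad K\Omega_u\subset\Omega_{u-1}\;.
\end{equation}
Let $S_0$ be the component of $S$ of bidegree $(0,0)$, and $K_{-1}$ the component of $K$ of bidegree $(-1,0)$. Comparing bidegrees shows that $S_0$ commutes with $d_0$, that $K_{-1}$ anticommutes with $d_0$, and that
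\begin{equation}\label{e:homotopy1}
1-S_0=d_1K_{-1}+K_{-1}d_1\qquad\text{on }E_1\;.
\end{equation}
So $S$, which is a filtered retraction onto $V=S\Omega$, induces the identity on $E_k$ for $k\ge2$. This proves the first assertion.

By continuity, $d_1$ and $K_{-1}$ preserve $\bar0_1$. Since $S_0$ has finite rank, the space $S_0b_0=d_0S_0\Omega$ is closed. Thus $S_0P\Omega\subset b_0$; that is, $S_0$ vanishes on $\bar0_1$. Now \eqref{e:homotopy1} gives $H(\bar0_1)=0$, and the second assertion follows from the long exact sequence.
\end{proof}

We use the normal form of a finite dimensional filtered complex (\cite{Bar}, \cite[Section~4.3]{AK}). It provides a basis of $V$, homogeneous in degree, made of pairs $x_j$, $y_j=dx_j$ and of closed forms $e_l$, such that each $V\cap\Omega_u$ is spanned by the basis vectors it contains. For a basis vector $x$, let $u(x)$ be the largest $u$ with $x\in\Omega_u$. Then $x(h)=h^{-u(x)}\Theta_hx$ is a polynomial in $h$, and $x(0)=\pi_{u(x)}x$. With $k_j=u(y_j)-u(x_j)$, we have
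\begin{equation}\label{e:normal}
d(h)x_j(h)=h^{k_j}y_j(h)\;,\qquad d(h)y_j(h)=d(h)e_l(h)=0\;.
\end{equation}
By Lemma~\ref{l:model}, for $k\ge2$ a basis of $E_k$ is formed by the classes of all the $e_l(0)$ and of the $x_j(0)$, $y_j(0)$ with $k_j\ge k$. The differential $d_k$ sends $[x_j(0)]$ to $[y_j(0)]$ if $k_j=k$, and annihilates the other basis vectors. \emph{We discard the pairs with $k_j\le1$.}

\subsection{Hodge theory of the first two terms}

\begin{Prop}\label{p:first}
The operator $D_1$ is essentially self-adjoint in $\bH_1$. For $z\notin\R$, the operator $R(0,z)=(D_1-z)^{-1}\Pi$ is bounded $W^n\to W^{n+1}$ for all integers $n$, and $\|R(h,z)-R(0,z)\|\to0$ as $h\downarrow0$.
\end{Prop}

\begin{proof}
Let $\eta\in\Omega$ and $\omega_h=R(h,z)\eta$. By Corollary~\ref{c:resolvent}, the family $\omega_h$ is bounded in $\Omega$, hence relatively compact. It satisfies
\begin{equation}\label{e:equation}
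h^{-1}D_0\omega_h+(D_\perp+hF-z)\omega_h=\eta\;.
\end{equation}
Let $\omega$ be a limit point as $h\downarrow0$. Multiplying \eqref{e:equation} by $h$ gives $\omega\in\cH_1$. Applying $\Pi$ to \eqref{e:equation} gives $(D_1-z)\omega=\Pi\eta$. As $D_1$ is symmetric, this equation determines $\omega$. Hence $D_1-z$ is a bijection of $\cH_1$ for all $z\notin\R$, so $D_1$ is essentially self-adjoint. Also $\omega_h\to R(0,z)\eta$ in $\Omega$, and the Sobolev bounds pass to the limit.

The operators $R(h,z):W^{-1}\to L^2$ are uniformly bounded and converge on a dense set. So they converge uniformly on the unit ball of $L^2$, which is compact in $W^{-1}$.
\end{proof}

\begin{Cor}\label{c:second}
The operator $D_1$ has compact resolvent. We have $\bH_2=\ker D_1\subset\Omega$, and $\Pi_2$ induces an isomorphism $E_2\cong\bH_2$.
\end{Cor}

\begin{proof}
Since $R(0,z)$ gains one derivative, it is compact, and $\omega$ is smooth whenever $D_1\omega$ is. Hence $\cH_1=\ker D_1\oplus D_1\cH_1$. As $d_1^2=0$, the kernel of $d_1$ in $\cH_1$ is the orthogonal sum $\ker D_1\oplus d_1\cH_1$. By Lemma~\ref{l:model}, orthogonal projection therefore induces an isomorphism $z_2/b_1\cong\ker D_1$. Since $\Pi b_1=d_1\cH_1$, it follows that $\Pi z_2=\ker D_1\oplus\Pi b_1$. Any subspace $Y$ with $b_0\subset Y\subset z_1$ satisfies $\overline Y=\overline{b_0}\oplus\overline{\Pi Y}$. Thus $\overline{z_2}=\overline{b_1}\oplus\ker D_1$.
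\end{proof}

\section{Asymptotics of eigenvalues and eigenforms}

For $k\ge1$, consider the assertion
\begin{equation}\label{e:calculus}
\|f(h^{-k}D(h))-f(D_k)\Pi_k\|\longrightarrow0\qquad\text{for all }f\in C_0(\R)\;.
\end{equation}
The functions for which this convergence holds form a closed subalgebra of $C_0(\R)$. By the Stone--Weierstrass theorem, it is enough to check $f(x)=(x\pm\ii)^{-1}$. So Proposition~\ref{p:first} gives \eqref{e:calculus} for $k=1$.

\subsection{The nested sequence}

Choose $\epsilon>0$ so that $D_1$ has no nonzero eigenvalue in $[-2\epsilon,2\epsilon]$. Let $\Pi_2(h)$ be the spectral projection of $A(h)$ for $[-\epsilon,\epsilon]$, and let $\cS(h)$ be its image. By \eqref{e:calculus} for $k=1$, $\Pi_2(h)$ converges in norm to $\Pi_2(0):=\Pi_2$. Being a function of $D(h)^2$, it commutes with $d(h)$ and $\delta(h)$. Put
\[
\hat x_j(h)=\Pi_2(h)x_j(h)\;,\qquad\hat y_j(h)=\Pi_2(h)y_j(h)\;,\qquad\hat e_l(h)=\Pi_2(h)e_l(h)\;.
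\]
These vectors are $L^2$-continuous at $h=0$, where they form a basis of $\cS(0):=\bH_2$ by Corollary~\ref{c:second}. So they form a basis of $\cS(h)$ for small $h$. For $\omega\in\cS(h)$, let $\xi_j(\omega)$ be its coefficient on $\hat x_j(h)$. By \eqref{e:normal},
\begin{equation}\label{e:dframe}
d(h)\omega=\sum_jh^{k_j}\xi_j(\omega)\,\hat y_j(h)\;,\qquad\omega\in\cS(h)\;.
\end{equation}

For $k\ge2$, let $\cZ_k=\Pi_2z_k$ and $\cB_k=\Pi_2b_{k-1}$. From \eqref{e:pages} and the description of $d_k$ after \eqref{e:normal}, induction on $k$ gives
\[
\cZ_k=\{\omega\in\bH_2\mid\xi_j(\omega)=0\text{ if }k_j<k\}\;,\qquad\cB_k=\operatorname{span}\{\hat y_j(0)\mid k_j<k\}\;.
\]
We have $\overline{z_k}=\overline{b_1}\oplus\cZ_k$ and $\overline{b_{k-1}}=\overline{b_1}\oplus\cB_k$. Hence $\bH_k=\cZ_k\ominus\cB_k\cong E_k$, which completes the proof of \eqref{e:Hodge}. Moreover,
\begin{equation}\label{e:dk}
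d_k\omega=\Pi_k\sum_{k_j=k}\xi_j(\omega)\,\hat y_j(0)\;,\qquad\omega\in\bH_k\;.
\end{equation}

\begin{Prop}\label{p:higher}
Assertion \eqref{e:calculus} holds for all $k\ge2$.
\end{Prop}

\begin{proof}
Let $z=\pm\ii$. On $\cS(h)^\perp$, the norm of $(h^{-k}D(h)-z)^{-1}$ is at most $h^{k-1}/\epsilon$. Since $\Pi_2(h)$ converges in norm to a projection of finite rank, it suffices to show that
\[
\omega_h:=(h^{-k}D(h)-z)^{-1}\Pi_2(h)\eta\longrightarrow(D_k-z)^{-1}\Pi_k\eta
\]
for each $\eta\in L^2$.

The forms $\omega_h$, $h^{-k}d(h)\omega_h$ and $h^{-k}\delta(h)\omega_h$ lie in $\cS(h)$. They are bounded, because the last two are orthogonal and have bounded sum. So every sequence $h\downarrow0$ has a subsequence along which they converge, together with their coordinates, to some $\omega,\alpha,\alpha'\in\bH_2$. These limits satisfy
\begin{equation}\label{e:limiteq}
\alpha+\alpha'-z\omega=\Pi_2\eta\;.
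\end{equation}

By \eqref{e:dframe}, we have $\xi_j(\omega)=0$ for $k_j<k$, and
\[
\alpha\in\sum_{k_j=k}\xi_j(\omega)\,\hat y_j(0)+\cB_k\;.
\]
For $k_j<k$ we also have
\[
\langle\omega_h,\hat y_j(h)\rangle=h^{k-k_j}\langle h^{-k}\delta(h)\omega_h,\hat x_j(h)\rangle\longrightarrow0\;.
\]
Thus $\omega\in\bH_k$, and $\Pi_k\alpha=d_k\omega$ by \eqref{e:dk}.

Given $\phi\in\bH_k$, let $\phi_h\in\cS(h)$ have the same coordinates as $\phi$. By \eqref{e:dframe} and \eqref{e:dk},
\[
\langle\alpha',\phi\rangle=\lim\langle\omega_h,h^{-k}d(h)\phi_h\rangle=\langle\omega,d_k\phi\rangle\;.
\]
So $\Pi_k\alpha'=\delta_k\omega$. Applying $\Pi_k$ to \eqref{e:limiteq} gives $(D_k-z)\omega=\Pi_k\eta$, which identifies the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:limit} and Corollary~\ref{c:spaces}}

Take $f(x)=(1+x^2)^{-1}$ in \eqref{e:calculus} and restrict to $r$-forms. We obtain a norm convergent family of nonnegative compact operators. By the min-max principle, their $i$th largest eigenvalues converge:
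\[
(1+h^{-2k}\lambda_i^r(h))^{-1}\longrightarrow(1+\mu_{k,i}^r)^{-1}\;.
\]
This is \eqref{e:limit}.

For $f$ as in Theorem~\ref{t:limit} and $n\ge1$, write
\[
f(h^{-k}D(h))=R(h,\ii)^n\,\bigl[(1+A(h)^2)^nf(h^{1-k}A(h))\bigr]\,R(h,-\ii)^n\;.
\]
Since $h\le1$, the middle factor has $L^2$ norm at most $\sup_x(1+x^2)^n|f(x)|$. By Corollary~\ref{c:resolvent}, the product is uniformly bounded $W^{-n}\to W^n$ for every $n$. The Schwartz kernels thus form a bounded, hence relatively compact, set in the $C^\infty$ topology. By \eqref{e:calculus}, their only limit point is the kernel of $f(D_k)\Pi_k$. This proves Theorem~\ref{t:limit}.

The kernel of $\Delta_k$ in degree $r$ has dimension $m_{k+1}^r$, which gives \eqref{e:leading}. For small $h$, \eqref{e:limit} shows that $\Pi_{k,\mu}(h)=f(h^{-k}D(h))$, where $f$ is a fixed even cut-off function equal to $1$ near $\pm\sqrt\mu$. Corollary~\ref{c:spaces} follows. \qed

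\section{Speed of convergence}

\subsection{Loss of derivatives}

The operator $\Lambda$ has positive scalar principal symbol and satisfies $\operatorname{Re}\langle\Lambda\omega,\omega\rangle\ge c_1\|\omega\|_1^2$. So $e^{-t\Lambda}$ is a semigroup of $L^2$ contractions preserving $\Omega$. By Seeley's theorem \cite{See}, the real powers $\Lambda^b$ form a group of pseudodifferential operators of orders $2b$. For $b>0$,
\begin{equation}\label{e:Mellin}
\Lambda^{-b}=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}e^{-t\Lambda}\,dt\;.
\end{equation}
All these operators are obtained from the resolvent of $\Lambda$. So they commute with $d_0$ and preserve $z_1=(1-Q)\Omega$. In particular, $Q\Lambda^b=Q\Lambda^bQ$ on $\Omega$. The same statements hold with $(d_0,Q,\Lambda)$ replaced by $(\delta_0,P,\Lambda^*)$.

Consider the inequalities
\begin{alignat}{2}
\|Q\omega\|_a&\le C\|d_0\omega\|_{a+s}\;,&\qquad&\omega\in\Omega^r\;,\label{e:loss}\\
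\|P\eta\|_a&\le C\|\delta_0\eta\|_{a+s}\;,&&\eta\in\Omega^{r+1}\;.\label{e:loss*}
\end{alignat}
The form $Q\omega$ is the primitive of $d_0\omega$ of least $L^2$ norm, and it is smooth. So $\sigma_r$ is the infimum of the $s\ge0$ for which \eqref{e:loss} holds with $a=0$.

\begin{Lem}\label{l:loss}
Fix $r$ and $s\ge0$. If one of \eqref{e:loss}, \eqref{e:loss*} holds for some $a\in\R$, then both hold for all $a\in\R$. Moreover, $\sigma<\infty$ if and only if $E_1$ is Hausdorff.
\end{Lem}

\begin{proof}
Assume \eqref{e:loss} for some $a$. Since $Q\omega=Q\Lambda^{-b}Q\Lambda^b\omega$, we have
\[
\|Q\omega\|_{a+2b}\le C\|Q\Lambda^b\omega\|_a\le C\|\Lambda^bd_0\omega\|_{a+s}\le C\|d_0\omega\|_{a+2b+s}\;.
\]
So \eqref{e:loss} holds for all $a$. It follows that
\[
|\langle\eta,d_0\omega\rangle|=|\langle\delta_0\eta,Q\omega\rangle|\le C\|\delta_0\eta\|_{a+s}\|d_0\omega\|_{-a}\;.
\]
By Corollary~\ref{c:leafwise}, we may replace $d_0\omega$ by $P\phi$ for any $\phi\in\Omega^{r+1}$. As $P$ is bounded on $W^{-a}$, this gives \eqref{e:loss*}. The argument starting from \eqref{e:loss*} is symmetric.

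The space $E_1$ is Hausdorff exactly when $b_0$ is closed in $\Omega$. If $\sigma<\infty$ and $d_0\omega_j$ converges in $\Omega$, then so does $Q\omega_j$ by \eqref{e:loss}. Thus $b_0$ is closed. Conversely, if $b_0$ is closed, then $d_0:Q\Omega\to b_0$ is a continuous bijection of Fr\'echet spaces. Its inverse is continuous, so $\sigma<\infty$.
\end{proof}

For $0\le r\le\dim M$, define
\[
n_h(\omega)=\|\omega\|_1+h^{-1}\|D_0\omega\|\;,\qquad\rho_r(h)=\sup_{0\ne\omega\in\tPi\Omega^r}\frac{\|\omega\|}{n_h(\omega)}\;,\qquad\rho=\max_r\rho_r\;.
\]
As $\dim\cF>0$, the operator $D_0$ does not vanish on $\Omega^r$. So $\tPi\Omega^r\neq0$, and $C^{-1}h\le\rho_r(h)\le C$.

\begin{Lem}\label{l:Nash}
We have $\displaystyle\liminf_{h\downarrow0}\frac{\log\rho_r(h)}{\log h}=\frac1{1+\tau_r}$.
\end{Lem}

\begin{proof}
The left-hand side is the supremum of the $\theta$ with $\rho_r(h)=O(h^\theta)$, and it lies in $[0,1]$. Let $s>0$ and $\theta=1/(1+s)$. It suffices to show that $s>\tau_r$ implies $\rho_r(h)=O(h^\theta)$, and that this bound implies $s\ge\tau_r$.

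If $s>\tau_r$, Lemma~\ref{l:loss} gives $\|\omega\|_{-s}\le C\|D_0\omega\|$ on $\tPi\Omega^r$. By interpolation,
\begin{equation}\label{e:Nash}
\|\omega\|\le C\|D_0\omega\|^\theta\|\omega\|_1^{1-\theta}\;,\qquad\omega\in\tPi\Omega^r\;.
\end{equation}
The right-hand side is at most $Ch^\theta n_h(\omega)$, so $\rho_r(h)=O(h^\theta)$.

Conversely, assume $\rho_r(h)\le Ch^\theta$ for $0<h\le1$. Choosing $h$ to be a small fixed multiple of $\|D_0\omega\|/\|\omega\|_1$, we recover \eqref{e:Nash}. Take $\omega\in\Omega^r$ with $\|d_0\omega\|=1$, and put
\[
\omega_t=Qe^{-t\Lambda}\omega\;,\qquad y(t)=\|\omega_t\|^2\;.
\]
Then $\|D_0\omega_t\|=\|e^{-t\Lambda}d_0\omega\|\le1$ and $\partial_t\omega_t=-Q\Lambda\omega_t$. By \eqref{e:Nash},
\[
y'=-2\operatorname{Re}\langle\Lambda\omega_t,\omega_t\rangle\le-2c_1\|\omega_t\|_1^2\le-C^{-1}\max\{y^{1+1/s},y\}\;.
\]
Hence $y(t)\le Ct^{-s}$ for $t>0$, and $y(t)\le Ce^{-t/C}$ for $t\ge1$, with constants independent of $\omega$. For $2b>s$, formula \eqref{e:Mellin} now gives $\|Q\Lambda^{-b}\omega\|\le C$. Therefore
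\[
\|Q\omega\|_{-2b}=\|Q\Lambda^bQ\Lambda^{-b}\omega\|_{-2b}\le C\|d_0\omega\|\;.
\]
By Lemma~\ref{l:loss}, $\sigma_r\le s$. The same argument with $(\delta_0,P,\Lambda^*)$ gives $\|P\omega\|_{-2b}\le C\|\delta_0\omega\|$ on $\Omega^r$, and so $\sigma_{r-1}\le s$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rate}}

The theorem follows from Lemma~\ref{l:Nash} and the next result, since $\sigma=\max_r\tau_r$.

\begin{Prop}
We have $C^{-1}\rho(h)\le\|R(h)-R(0)\|\le C\rho(h)$. If $m=m_1^r$ is finite, then for small $h$
\[
C^{-1}h^2\rho_r(h)^{-2}\le\lambda_{m+1}^r(h)\le Ch^2\rho_r(h)^{-2}\;.
\]
\end{Prop}

\begin{proof}
If $\omega\in\tPi\Omega$, then $\omega=\tPi(R(h)-R(0))(A(h)-\ii)\omega$. So
\[
\|\omega\|\le C\|R(h)-R(0)\|\,n_h(\omega)\;,
\]
which is the lower bound. In particular, $\rho(h)\to0$.

Now let $\omega=R(h)\eta$ with $\eta\in\Omega$. By Lemma~\ref{l:projection} and Proposition~\ref{p:estimate}, $n_h(\tPi\omega)\le Cn_h(\omega)\le C\|\eta\|$. The images under $D_0$ of forms of different degrees are orthogonal, so we obtain $\|\tPi\omega\|\le C\rho(h)\|\eta\|$. Applying $\Pi$ to \eqref{e:equation} yields
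\[
\Pi\omega-R(0)\eta=-R(0)\bigl(D_\perp\tPi\omega+hF\omega\bigr)\;.
\]
Since $R(0)$ is bounded $W^{-1}\to L^2$ and $h\le C\rho(h)$, the upper bound follows.

By Proposition~\ref{p:estimate} and the min-max principle, $(1+h^{-2}\lambda_{m+1}^r(h))^{1/2}$ is uniformly comparable to
\[
\inf_Y\sup_{0\neq\omega\in Y}\frac{n_h(\omega)}{\|\omega\|}\;,
\]
where $Y$ runs over the subspaces of $\Omega^r$ of dimension $m+1$. Each $Y$ meets $\tPi\Omega^r$ nontrivially, so this number is at least $1/\rho_r(h)$. Next take $Y=\cH_1^r\oplus\mathbb C\omega$, where $\omega\in\tPi\Omega^r$ is a unit vector with $n_h(\omega)\le2/\rho_r(h)$. This shows that the number is at most $C+2/\rho_r(h)$. As $\rho_r(h)\to0$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:smooth}}

Conditions (i), (ii) and (iii) are equivalent by Lemma~\ref{l:loss} and Theorem~\ref{t:rate}.

Assume (iv), and let $\eta\in P\Omega$. Then $R(0)\eta=0$, so $h^{-1}R(h)\eta$ has a limit $\phi$ in $\Omega$. Passing to the limit in \eqref{e:equation} gives $\eta=D_0\phi$, and hence $\eta=P\eta=d_0\phi$. Thus $P\Omega=b_0$, which is (i).

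Assume (ii) from now on. By Lemma~\ref{l:loss} and Corollary~\ref{c:leafwise}, $D_0$ is a topological automorphism of $\tPi\Omega$. Let $J$ be its inverse, extended by zero on $\cH_1$. It is continuous on $\Omega$, and $D_0=D_0JD_0$.

Let $z$ range over a compact set disjoint from the spectrum of $D_1$. By \eqref{e:calculus}, the spectrum of $A(h)$ keeps a positive distance from this set for $0<h\le h_0$. If the set is $\{\ii\}$, we can take $h_0=1$. So Corollary~\ref{c:resolvent} applies to $R=R(h,z)$. Put $Z=D_\perp+hF-z$, so that
\[
h^{-1}D_0R=1-ZR\;,\qquad h^{-1}RD_0=1-RZ\;.
\]
For $h>0$, the resolvent is smooth in $h$, and $\partial_hR=R(h^{-2}D_0-F)R$. Inserting $D_0=D_0JD_0$, we get the Riccati equation
\[
\partial_hR=(1-RZ)J(1-ZR)-RFR\;,
\]
in which no negative power of $h$ appears. By induction, each $\partial_h^nR$ is a fixed noncommutative polynomial in $R$, $J$, $Z$ and $F$. So, for $\eta\in\Omega$, every $h$-derivative of $R(h,z)\eta$ is bounded in $\Omega$, uniformly in $h$ and $z$. Thus $R(h,z)\eta$ extends smoothly to $h=0$. With Proposition~\ref{p:first}, this proves (iv).

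Call a family of finite rank orthogonal projections \emph{smooth} if its images have an orthonormal frame, homogeneous in degree, that consists of smooth maps $[0,h_0]\to\Omega$ for some $h_0>0$. Its Schwartz kernel is then smooth up to $h=0$. The projection $\Pi_{1,\mu}(h)$ is a contour integral of $R(h,z)$ around $\pm\sqrt\mu$. Applying it to a homogeneous basis of $\ker(\Delta_1-\mu)$ and orthonormalizing, we see that it is smooth.

Suppose that $\Pi_{k-1,0}(h)$ is smooth for some $k\ge2$. In a smooth frame of its image, $D(h)^2$ is a smooth Hermitian matrix. Its eigenvalues are the $\lambda_i^r(h)$ with $i\le m_k^r$, so it is $O(h^{2k})$ by Theorem~\ref{t:limit}. Its quotient by $h^{2k}$ is therefore smooth up to $h=0$. So are the Riesz projections of this quotient, which represent the $\Pi_{k,\mu}(h)$. By induction, all the $\Pi_{k,\mu}(h)$ are smooth.

Finally, each $\lambda_i^r(h)$ with $i\le m_1^r$ is one of the ordered eigenvalues of a smooth Hermitian matrix, namely the matrix of $D(h)^2$ on the degree $r$ part of the image of some $\Pi_{1,\mu}(h)$. Replacing this matrix by its Taylor polynomial of degree $n$ changes the ordered eigenvalues by $O(h^{n+1})$. By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, the eigenvalues of a Hermitian matrix polynomial can be labelled by functions analytic near $h=0$. Their order is then constant for small $h>0$. So $\lambda_i^r(h)$ has an expansion to order $n$ for every $n$. \qed

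\section{Slowly convergent eigenvalues}

Theorem~\ref{t:slow} will follow from the discontinuity of the leading coefficients under a change of foliation.

\begin{Prop}\label{p:family}
For each $k\ge1$, there are a closed Riemannian manifold $(M,g)$, foliations $\cG_\alpha$ depending smoothly on $\alpha>0$, indices $r,i$ and a number $0<\mu_*<\infty$ with the following properties. The metric $g$ is bundle-like for every $\cG_\alpha$, and $\mu_{k,i}^r(\cG_\alpha)=\mu_*$ if and only if $\alpha$ is irrational.
\end{Prop}

Let $\cF_\alpha$ be the foliation of $T^2=(\R/2\pi\mathbb Z)^2$ generated by $\partial_x+\alpha\partial_y$. Integrals over $T^2$ are normalized to have total mass one. For a function $f$, let $\langle f\rangle_\alpha$ be its orthogonal projection onto the functions that are constant on the leaves. This is $\int f$ if $\alpha$ is irrational, and the average over the closed leaves if $\alpha$ is rational. Put
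\[
w=3-\cos x-\cos y\;.
\]
Then $\langle w\rangle_\alpha=3$ for all $\alpha>0$. All Fourier coefficients of
\[
w^{-1}=\sum_{n\ge0}3^{-n-1}(\cos x+\cos y)^n
\]
are positive. So $\langle w^{-1}\rangle_\alpha$ is constant if and only if $\alpha$ is irrational.

\subsection{Proof of Proposition~\ref{p:family} for $k=1$}

On $T^4$, with coordinates $(x,y,x',y')$, let $\cG_\alpha$ be generated by $\partial_x+\alpha\partial_y$ and $\partial_{y'}$. Take the bundle-like metric
\[
g=dx^2+dy^2+dx'^2+\psi^2dy'^2\;,\qquad\psi=1+\Bigl(w^{-1}-\int w^{-1}\Bigr)\cos x'>0\;.
\]
The space $\cH_1^0$ consists of the basic functions. On it, the Rayleigh quotient of $\Delta_1$ is $\int|df|^2\psi\big/\int|f|^2\psi$, where the integrals use Lebesgue measure on $T^4$.

If $\alpha$ is irrational, the basic functions depend only on $x'$, and $\mu_{1,2}^0=1$. Now let $\alpha$ be rational. The function $\sin x'$ is still orthogonal to the constants and has Rayleigh quotient $1$. However,
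\[
\Delta_1\sin x'=\sin x'-\cos x'\;\partial_{x'}\log\langle\psi\rangle_\alpha\ne\sin x'\;.
\]
Hence $\mu_{1,2}^0<1$. \qed

\subsection{Proof of Proposition~\ref{p:family} for $k\ge2$}

We first choose a fibre bundle $N\to S^k$, with fibres of dimension $n$, for which $d_k$ has rank one and maps $E_k^{0,v}$ onto $E_k^{k,v'}$, where
\begin{equation}\label{e:weights}
n-2v=1-k\;,\qquad n-2v'=k-1\;.
\end{equation}
For even $k$, take the unit tangent bundle of $S^k$. Its real Euler class is nonzero, and we have $n=v=k-1$ and $v'=0$.

For odd $k$, pull back the unit tangent bundle of $S^{k+1}$ by a map $S^k\times S^1\to S^{k+1}$ of degree one, and project the total space $N$ to $S^k$. The fibre is $S^1\times S^k$, so $n=k+1$, $\dim E_2=8$ and $\dim E_2^k=2$. The Gysin sequence gives $\dim H^*(N)=6$ and $\dim H^k(N)=1$. Since $E_2^{0,k-1}=0$, the requirement holds with $v=k$ and $v'=1$. In both cases $d_l=0$ for $2\le l<k$.

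Fix a metric $g_B\oplus g_V$ on $N$ for which $N\to S^k$ is a Riemannian submersion, where $g_V$ is the vertical part. On $M=T^2\times N$, let $\cG_\alpha$ be the product of $\cF_\alpha$ and the foliation by the fibres. The metric
\[
g=dx^2+dy^2+g_B+w^{2/(k-1)}g_V
\]
is bundle-like for all $\alpha$. For $\gamma\in\Omega(T^2)$ and $\zeta\in\Omega^{\cdot,b}(N)$ we have, up to a fixed normalization of the volume,
\[
\|\gamma\wedge\zeta\|^2=\|\zeta\|^2\int|\gamma|^2w_b\;,\qquad w_b=w^{(n-2b)/(k-1)}\;.
\]
By \eqref{e:weights}, $w_v=w^{-1}$ and $w_{v'}=w$.

Averaging over the translations of $T^2$ is a filtered retraction onto the invariant forms. By Cartan's formula, it satisfies a homotopy identity of the form \eqref{e:homotopy}. As in Lemma~\ref{l:model}, it follows that
\[
E_l(M)=\mathcal C\otimes E_l(N)\;,\qquad d_l(\gamma\otimes\zeta)=\pm\gamma\otimes d_l\zeta\;,\qquad l\ge2\;,
\]
where $\mathcal C$ is the space of constant forms on $T^2$. In particular $\bH_k(M)=\bH_2(M)$. A basis of $\mathcal C$ is $1,\chi,\nu,\chi\wedge\nu$, where $\chi$ and $\nu$ are constant unit forms of bidegrees $(0,1)$ and $(1,0)$. For a positive weight $\psi$ on $T^2$, let $q(\gamma,\psi)$ be the squared distance from $\gamma$ to $b_1(T^2)$ in the weighted space $L^2(\psi)$.

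\begin{Lem}\label{l:norms}
Let $\gamma$ run over the above basis of $\mathcal C$, and $\zeta$ over a bihomogeneous orthonormal basis of $\bH_2(N)$. The classes $\gamma\otimes\zeta$ are mutually orthogonal in $\bH_2(M)$. If $\zeta\in\Omega^{\cdot,b}(N)$, then $\|\gamma\otimes\zeta\|^2=q(\gamma,w_b)$.
\end{Lem}

\begin{proof}
The map $I\phi=\phi\wedge\zeta$ is an isometry from $L^2(w_b)$ into the $L^2$ forms on $M$. Its adjoint is $I^*\omega=\langle\omega,\zeta\rangle_N$, the inner product in the variable of $N$. Both maps commute with $d_0$, because $d_0\zeta=\delta_0\zeta=0$. Since $D_1\zeta=0$ and $d_{1,0}$ anticommutes with $d_0$, we also have
\[
d_{1,0}\zeta\in\overline{d_0\Omega(N)}\;,\qquad d_{1,0}^*\zeta\in\overline{\delta_0\Omega(N)}\;.
\]
In what follows, signs depend only on the degree along $T^2$.

If $\phi\in z_1(T^2)$, then $\phi\wedge d_0\zeta'=\pm d_0(\phi\wedge\zeta')$ for all $\zeta'\in\Omega(N)$. Therefore
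\[
d_{1,0}I\phi-Id_{1,0}\phi=\pm\phi\wedge d_{1,0}\zeta\in\overline{b_0(M)}\;.
\]
If $\omega\in z_1(M)$, then $\langle\omega,\delta_0\zeta'\rangle_N=\pm d_0\langle\omega,\zeta'\rangle_N$ for all $\zeta'\in\Omega(N)$. Therefore
\[
I^*d_{1,0}\omega-d_{1,0}I^*\omega=\pm\langle\omega,d_{1,0}^*\zeta\rangle_N\in\overline{b_0(T^2)}\;.
\]
Since $b_1=d_0\Omega+d_{1,0}z_1$, both $I$ and $I^*$ send $\overline{b_1}$ into $\overline{b_1}$. So $I$ intertwines the orthogonal projections onto these spaces. Hence $\gamma\otimes\zeta$ is represented in $\bH_2(M)$ by $\gamma'\wedge\zeta$, where $\gamma'$ is the component of $\gamma$ orthogonal to $b_1(T^2)$ in $L^2(w_b)$. The form $\gamma'$ has the same bidegree as $\gamma$, and both assertions follow.
\end{proof}

By Fourier series, $\overline{b_1(T^2)}$ vanishes in degree zero. In degree one, it is the sum of
\[
\{f\chi\mid\langle f\rangle_\alpha=0\}\qquad\text{and}\qquad\Bigl\{f\nu\Bigm|f=\langle f\rangle_\alpha,\ \int f=0\Bigr\}\;.
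\]
The Cauchy--Schwarz inequality, with its case of equality, then gives
\[
q(1,\psi)=\int\psi\;,\qquad q(\chi,\psi)=\int\langle\psi^{-1}\rangle_\alpha^{-1}\;,\qquad q(\nu,\psi)=\Bigl(\int\langle\psi\rangle_\alpha^{-1}\Bigr)^{-1}\;.
\]
Put $a=(\int w^{-1})^{-1}$ and $a_\alpha=\int\langle w^{-1}\rangle_\alpha^{-1}$. By Jensen's inequality, $a_\alpha\ge a$, with equality if and only if $\alpha$ is irrational.

Let $\zeta$ be a unit vector of $\bH_k^{0,v}(N)$, and let $\kappa=\|d_k\zeta\|^2>0$. By Lemma~\ref{l:norms}, the positive eigenvalues of $\Delta_k$ on $M$ in degree $r=v+1$ have eigenvectors $1\otimes d_k\zeta$, $\chi\otimes\zeta$ and $\nu\otimes\zeta$. They are the numbers $\kappa\,q(\gamma,w)/q(\gamma,w^{-1})$ for $\gamma=1,\chi,\nu$, that is,
\[
3\kappa a\;,\qquad3\kappa a_\alpha\;,\qquad3\kappa a_\alpha\;.
\]
Take $i=\dim E_k^r(M)$, which does not depend on $\alpha$. Then $\mu_{k,i}^r(\cG_\alpha)=3\kappa a_\alpha$, and the proposition holds with $\mu_*=3\kappa a$. \qed

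\subsection{Proof of Theorem~\ref{t:slow}}

With the data of Proposition~\ref{p:family}, let $U_n$ be the set of $\alpha>0$ such that
\[
|h^{-2k}\lambda_i^r(h;\cG_\alpha)-\mu_*|>n\,\varepsilon(h)\qquad\text{for some }h<1/n\;.
\]
This set is open, because eigenvalues depend continuously on the metric. By Theorem~\ref{t:limit}, it contains every positive rational number. By Baire's theorem, $\bigcap_nU_n$ contains an irrational number $\alpha$. For this $\alpha$ we have $\mu_{k,i}^r(\cG_\alpha)=\mu_*$, and $\cG_\alpha$ is the required foliation. \qed

\begin{thebibliography}{99}

\bibitem{Alv} J.A. \'Alvarez L\'opez, \emph{A finiteness theorem for the spectral sequence of a Riemannian foliation}, Illinois J. Math. \textbf{33} (1989), 79--92.

\bibitem{AK} J.A. \'Alvarez L\'opez and Y.A. Kordyukov, \emph{Adiabatic limits and spectral sequences for Riemannian foliations}, Geom. Funct. Anal. \textbf{10} (2000), 977--1027. Section numbers refer to arXiv:math/9902147.

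\bibitem{AKheat} J.A. \'Alvarez L\'opez and Y.A. Kordyukov, \emph{Long time behavior of leafwise heat flow for Riemannian foliations}, Compositio Math. \textbf{125} (2001), 129--153.

\bibitem{Bar} S.A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{BB} A. Berthomieu and J.-M. Bismut, \emph{Quillen metrics and higher analytic torsion forms}, J. Reine Angew. Math. \textbf{457} (1994), 85--184.

\bibitem{BC} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem{Dai} X. Dai, \emph{Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence}, J. Amer. Math. Soc. \textbf{4} (1991), 265--321.

\bibitem{EH} A. El Kacimi-Alaoui and G. Hector, \emph{D\'ecomposition de Hodge basique pour un feuilletage riemannien}, Ann. Inst. Fourier \textbf{36} (1986), 207--227.

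\bibitem{For} R. Forman, \emph{Spectral sequences and adiabatic limits}, Comm. Math. Phys. \textbf{168} (1995), 57--116.

\bibitem{HR} G. Habib and K. Richardson, \emph{Riemannian flows and adiabatic limits}, Internat. J. Math. \textbf{29} (2018), 1850011.

\bibitem{Jam} P. Jammes, \emph{Effondrement, spectre et propri\'et\'es diophantiennes des flots riemanniens}, Ann. Inst. Fourier \textbf{60} (2010), 257--290; arXiv:math/0505417.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Classics in Mathematics, Springer, 1995.

\bibitem{Kor} Y.A. Kordyukov, \emph{Adiabatic limits and spectral geometry of foliations}, Math. Ann. \textbf{313} (1999), 763--783.

\bibitem{KY} Y.A. Kordyukov and A.A. Yakovlev, \emph{Adiabatic limits and the spectrum of the Laplacian on foliated manifolds}, in: $C^*$-algebras and Elliptic Theory II, Birkh\"auser, 2008; arXiv:math/0703785.

\bibitem{Masa} X. Masa, \emph{Duality and minimality in Riemannian foliations}, Comment. Math. Helv. \textbf{67} (1992), 17--27.

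\bibitem{MM} R.R. Mazzeo and R.B. Melrose, \emph{The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration}, J. Differential Geom. \textbf{31} (1990), 185--213.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Sar} K.S. Sarkaria, \emph{A finiteness theorem for foliated manifolds}, J. Math. Soc. Japan \textbf{30} (1978), 687--696.

\bibitem{See} R.T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem{Wit} E. Witten, \emph{Global gravitational anomalies}, Comm. Math. Phys. \textbf{100} (1985), 197--229.

\end{thebibliography}

\end{document}
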